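\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usetikzlibrary{arrows.meta,shapes.geometric}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SAS}{\operatorname{SAS}}
\newcommand{\Exp}{\mathbb E}
\newcommand{\PNP}{\mathrm P^{\mathrm{NP}}}
\newcommand{\FPNP}{\mathrm{FP}^{\mathrm{NP}}}
\newcommand{\win}{\mathsf{win}}
\title{Optimal Values under Sure Constraints: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A controller that must obey a hard specification on every execution may
approach its best expected reward without ever reaching it. Yamauchi and
Tei classified the resulting problems for stochastic games with hard and
soft Streett conditions and pure finite-memory controllers. Meeting a given
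threshold is coNP-complete, deciding whether the value is attained is
$\PNP$-complete, and computing the value is $\FPNP$-complete. We give a
short, self-contained proof of the whole classification. For the upper
bounds we interleave two controllers and add their guarantees, which shows
directly that the opponent may be taken positional. For the lower bounds we
stack copies of the classical clause--literal game, so that one value
encodes a lexicographically least satisfying assignment.

We also shorten the proof of their memory bound for Muller constraints and
rational rewards, by observing that the optimal potentials form a face of
a polytope.
\end{abstract}

\section{Introduction}

Knowing the best guarantee and being able to implement it are different
things. Suppose Max may toss a fair coin repeatedly, winning at the first
head, or may give up and lose. A hard specification forbids tossing forever.
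She must then give up after some number $N$ of tails, although the all-tails
execution has probability zero. Each guarantee $1-2^{-N}$ is available, and
the value $1$ is not.

Yamauchi and Tei~\cite{YT26} determined the complexity of thresholds,
attainment and exact values in such games (Theorem~\ref{thm:main}). Their
upper bounds rest on a positional opponent that preserves both the value
and its attainability. The coin example shows why the usual construction of
such an opponent does not apply. That construction interleaves strategies
that remain nearly optimal after every history~\cite{GK23,CD16}, whereas
here every admissible controller has a history after which it gives up.
The proof in~\cite{YT26} therefore characterizes attainment in a subarena
defined by the values, preserves two nested qualitative tests at once, and
treats the losing region separately. Polynomial bit length is derived from
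a cell decomposition of the space of potentials. The lower bounds simulate
adaptive queries by rescaled pairs of lotteries.

\paragraph*{Three shorter arguments.}
First, the interleaved controllers need not remain optimal. If each is
started in its best mode, the sum of their current guarantees, shifted by a
constant, is a submartingale whose limit is at most the reward. This gives
the positional opponent without any reference to values
(Theorem~\ref{thm:opponent}). What remains is a one-player problem, where
bit length comes from ordinary reachability.

Second, adaptive queries need not be simulated one by one. We use copies
of a single formula, and let Max exchange any true variable $y_j$ for a
$2^{-j}$ chance of winning at once. Min's best policy is then the
lexicographically least satisfying assignment
(Proposition~\ref{prop:tower}).

Third, the second main result of~\cite{YT26}, a memory bound, needs no
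analysis of the subgame of attained states. One vertex of one polytope
supplies the required potential (Theorem~\ref{thm:memory}).

\paragraph*{Closest prior work and what is reused.}
Theorems~\ref{thm:main}, \ref{thm:opponent} and~\ref{thm:memory} are due to
Yamauchi and Tei; our contribution is their proofs. No result
of~\cite{YT26} is assumed. Splitting the edges at a pivot and interleaving
two strategies is an established method~\cite{GZ05,GK23}. It was used for
finite memory by Chatterjee and Doyen~\cite{CD16}, and for qualitative
sure/almost-sure parity by Chatterjee and Piterman~\cite{CP19}. Passing to a
best mode also occurs in~\cite{CD16,YT26}. The step we add is the
potential~\eqref{eq:sum}. Our one-player analysis and certificates are
streamlined from~\cite{YT26}; see~\cite{BRR17,DG26} for related work on
parity. The qualitative reduction of Appendix~\ref{app:qual} is a variant of
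the gadgets in~\cite{CJH03,CAH05,CP19,YT26}.

The clause--literal game is from Emerson and Jutla~\cite{EJ99}, the
lexicographic source problem from Krentel~\cite{Kre88}, and the final retry
gadget from~\cite{YT26}. For the memory bound we keep the capped controller,
determinant estimate and tail estimate of~\cite{YT26}, and replace the
argument that connects them.

\section{Model and the three tasks}

An \emph{arena} is a finite directed graph without dead ends whose vertices
belong to Max, Min or chance. The edges leaving a chance vertex carry
positive rational probabilities with sum one, called its \emph{row}. A
\emph{Muller condition} is a family of vertex sets, and a path satisfies it
if its set of infinitely recurring vertices belongs to the family. A
\emph{Streett condition} is given by a list of pairs $(E_j,F_j)$ and consists
of the sets that meet $F_j$ whenever they meet $E_j$. It is closed under
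union.

A game $G$ has a hard condition $A$ and a reward $f\in[0,1]$ that depends on
the recurring set. Except in the memory bound, $A$ is Streett and
$f=\mathbf 1_B$ for a soft Streett condition $B$. A \emph{controller} is a
pure strategy of Max with finitely many modes, updated on every edge. Min
may use any pure history-dependent strategy. A controller is \emph{sure}
from $s$ if every path from $s$ consistent with it satisfies $A$. Put
\[
 I_G(s)=\{a\in\mathbb R:\text{some controller $\sigma$, sure from $s$, has }
 \Exp_s^{\sigma,\tau}f\ge a\text{ for all }\tau\}.
\]
This set is closed downwards. The \emph{sure region} $W$ consists of the
vertices where it is nonempty. There the \emph{value} is $v(s)=\sup I_G(s)$,
and it is \emph{attained} if $v(s)\in I_G(s)$. We say that $\SAS(A,B)$ holds
at $s$ if some controller is sure from $s$ and satisfies $B$ almost surely
against every Min strategy. Such a controller is a \emph{witness}.

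Pairs are listed explicitly and numbers are written in binary. A metric
reduction computes in polynomial time one target instance, and then
recovers the answer in polynomial time from the input and the target's
output.

\begin{theorem}[{Classification \cite[Theorem~2.1]{YT26}}]\label{thm:main}
For hard and soft Streett conditions the following hold.
\begin{center}
\begin{tabular}{@{}p{.62\linewidth}p{.32\linewidth}@{}}
\toprule
Task & Complexity\\\midrule
(1) Given $G,s$ and a rational $q$, does some sure controller obtain
probability $>q$ (respectively $\ge q$) against every Min strategy?
& coNP-complete\\
(2) Given $G,s$, is $s\in W$ with $v(s)$ attained? & $\PNP$-complete\\
(3) Given $G$ and $s\in W$, output $v(s)$ as a reduced fraction.
& $\FPNP$-complete under metric reductions\\
\bottomrule
\end{tabular}
\end{center}
Hardness holds for (1) and (3) when $A$ is true, and for (2) when $A$ is a
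single coB\"uchi pair.
\end{theorem}

This section and the next two give the statements and constructions. The
appendices prove them, in the order listed in Table~\ref{tab:guide}.

\section{Why the classification reduces to one player}

\subsection{Adding two guarantees fixes the opponent}

For a positional Min policy $\tau$, let $G[\tau]$ be the game in which Min
keeps only the edges chosen by $\tau$. A controller in $G[\tau]$ has to be
sure only in that smaller arena.

\begin{theorem}[{Positional opponent \cite[Theorem~3.1]{YT26}}]
\label{thm:opponent}
There is a positional $\tau^*$ with $I_{G[\tau^*]}(s)=I_G(s)$ for every
vertex $s$.
\end{theorem}

Split Min's edges at a pivot into two groups, and suppose Max can guarantee
$a$ from the pivot in both resulting games. Let $g_i$ be the current
guarantee of her $i$th controller, and $a_i\ge a$ its largest guarantee at
the pivot. She runs whichever controller Min's edge selects and pauses the
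other. We analyse this with
\begin{equation}\label{eq:sum}
 \varphi=a+(g_1-a_1)+(g_2-a_2).
\end{equation}
A step changes only one summand, so $\varphi$ is a submartingale. The paused
controller waits at the pivot, where its summand is at most zero. Hence
$\varphi$ never exceeds the guarantee of the running controller.

\subsection{From a fixed opponent to a rejecting certificate}

Let $H$ be a game in which Min has no choices. Let $W$ be its sure region and
$Y\subseteq W$ the set where $\SAS(A,B)$ holds. A \emph{ceiling} is a
function $z:U\to[0,1]$ on a set of vertices such that:
\begin{enumerate}
\item[(C1)] each chance vertex in $U$ has all its successors in $U$, and $z$
there equals their mean; each other vertex in $U$ has a successor in $U$,
and $z$ there equals the maximum over such successors;
\item[(C2)] $W\subseteq U$, and $z=1$ on $Y$.
\end{enumerate}
Let $H_z$ be the arena on $U$ that keeps the chance rows and the player edges
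preserving $z$. Obtain $B_z$ from $B$ by deleting the zeros of $z$ from every
$E_j$.

\begin{proposition}[One player]\label{prop:mdp}
\begin{enumerate}
\item[(a)] If $z$ is a ceiling and $s\in U$, then
$I_H(s)\subseteq(-\infty,z(s)]$. Moreover, $z(s)\in I_H(s)$ if and only if
$\SAS(A,B_z)$ holds at $s$ in $H_z$.
\item[(b)] The value function of $H$ is a ceiling on $W$, and is rational of
polynomial bit length.
\end{enumerate}
\end{proposition}

A certificate of infeasibility consists of a policy, a ceiling, and proofs
that certain $\SAS$ statements fail. Those failures lie in NP.

\subsection{One value contains a least assignment}\label{sec:tower}

Let $\psi$ be a satisfiable CNF with at least one clause and with
distinguished variables $y_1,\dots,y_k$, $k\ge1$, possibly among others. Let
$b=b_1\cdots b_k$ be the lexicographically least word that extends to a
satisfying assignment. The game $G_\psi$ has two absorbing vertices $\win$
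and $s_0$ and, for $1\le i\le k$, the following parts
(Figure~\ref{fig:level}).
\begin{itemize}
\item A chance vertex $c_i$ leads to $\win$ with probability $2^{-i}$ and
otherwise to $s_{i-1}$.
\item \emph{Level $i$} has a Max vertex $s_i$, a Min vertex for each clause,
and a Max vertex $(i,\ell)$ for each literal $\ell$. At $s_i$ Max picks a
clause, and Min picks one of its literals. From $(i,\ell)$ Max may return to
$s_i$. If $\ell$ is a positive literal $y_j$ with $j\le i$, she may instead
exit to $c_j$.
\end{itemize}
The hard condition is true. The soft pairs are $(\{s_0\},\varnothing)$ and
all $(\{(i,\ell)\},\{(i,\neg\ell)\})$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[>=Stealth,mx/.style={draw,circle,minimum size=9mm,inner sep=1pt}]
\node[mx] (s) at (0,0) {$s_i$};
\node[draw,rectangle,minimum height=8mm] (cl) at (2.2,0) {clause};
\node[mx] (l) at (4.6,0) {$i,y_j$};
\node[draw,diamond,inner sep=2pt] (c) at (7.2,0) {$c_j$};
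\node[mx,double] (w) at (10,.8) {$\win$};
\node[mx] (t) at (10,-.8) {$s_{j-1}$};
\draw[->] (s)--(cl); \draw[->] (cl)--(l);
\draw[->] (l) to[bend right=35] (s);
\draw[->] (l)--node[above]{$j\le i$}(c);
\draw[->] (c)--node[above,sloped]{$2^{-j}$}(w);
\draw[->] (c)--node[below,sloped]{$1-2^{-j}$}(t);
\end{tikzpicture}
\caption{One cycle of level $i$ and its exit. Max moves at circles, Min at
the rectangle and chance at the diamond.}\label{fig:level}
\end{figure}

For a binary word put $w(y_1\cdots y_i)=1-\prod_{j\le i}(1-y_j2^{-j})$, and set
\[
 \omega_i=w(b_1\cdots b_i),\qquad \beta_i=w(b_1\cdots b_{i-1}1).
\]

\begin{proposition}[Values of the levels]\label{prop:tower}
In $G_\psi$ we have $I(s_i)=(-\infty,\omega_i]$ and
$I(c_i)=(-\infty,\beta_i]$. One positional Min policy holds every strategy of
Max to these bounds.
\end{proposition}

The function $w$ is strictly increasing in lexicographic order, so $v(s_k)$
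determines $b$. For example, $(y_1\vee y_2)\wedge(\neg y_2\vee y_3)$ has
$b=011$ and $v(s_3)=1-\frac34\cdot\frac78=\frac{11}{32}$. If Min selected
$y_1$, Max would exit to $c_1$ and obtain $\frac12$.

\section{Memory from a face of a polytope}

Here $A$ is any Muller condition, and $f$ is any reward whose values are
multiples of $1/R$ for a positive integer $R$. Let $n=|W|\ge1$, and let $Q$
be the product of the least common denominators of the rows at chance
vertices of $W$.

\begin{theorem}[{Memory \cite[Theorem~4.1]{YT26}}]\label{thm:memory}
There is a controller with $2^{O(n\log(n+1))}Q(1+\log R)$ modes and a
start-dependent initial mode that is sure from every $s\in W$ and attains
$v(s)$ whenever that value is attained.
\end{theorem}

As in~\cite{YT26}, the controller counts the moves that raise a potential,
and retreats to a sure strategy when the count reaches a cap. The difficulty
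is to find a potential that equals $v$ at the attained starts and rises by
a definite margin at each counted move. The candidates, paired with their
margins, form a polytope on which the potential is at most $v$. Equality at
the attained starts therefore cuts out a face. Vertices of a face are
vertices of the polytope, so Cramer's rule bounds the margin without any
information about $v$.

\section{Consequences and limits}

The policy in Proposition~\ref{prop:tower} bounds all Max strategies, and a
controller's guarantee extends to mixtures of pure Min strategies. Thus
$\omega_k$ and $\beta_k$ are also the ordinary values of $s_k$ and $c_k$,
with randomization and infinite memory allowed. Since $\omega_k\ge\beta_k$
exactly when $b_k=1$, this recovers the lower bounds of
\cite[Corollary~3.2]{YT26} for comparing and computing ordinary Streett
values. Appendix~\ref{app:lower} also recovers the restrictions to fair
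coins and B\"uchi reward. We do not revisit the fixed-index parity results
or the memory lower bounds of~\cite{YT26}.

\begin{table}[ht]\centering
\caption{Where each claim is proved. Appendix~\ref{app:products} is used
throughout.}\label{tab:guide}
\begin{tabular}{@{}lll@{}}\toprule
Claim & Appendix & Also uses\\\midrule
Theorem~\ref{thm:opponent} & \ref{app:opponent} & \\
Failure of $\SAS$ is in NP & \ref{app:qual} & \\
Proposition~\ref{prop:mdp}; upper bounds in Theorem~\ref{thm:main}
 & \ref{app:upper} & \ref{app:opponent}, \ref{app:qual}\\
Proposition~\ref{prop:tower}; lower bounds in Theorem~\ref{thm:main}
 & \ref{app:lower} & \ref{app:opponent}\\
Theorem~\ref{thm:memory} & \ref{app:memory} & \ref{app:qual}\\\bottomrule
\end{tabular}
\end{table}

\appendix

\section{Finite products and classical facts}\label{app:products}

The \emph{product} of a started controller is the graph of reachable
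\emph{states} (vertex, mode), in which a Max state keeps only the chosen
edge. Its \emph{guarantee} $g(p)$ at a state $p$ is the infimum, over Min
strategies, of the expected reward from $p$. Conditions and rewards ignore
finite prefixes. A sure controller therefore remains sure when restarted at
any product state, and $g(p)\in I_G(x)$ if $p$ lies over the vertex $x$.
Witnesses can be restarted in the same way.

An \emph{end component} of a product is a strongly connected subgraph with
at least one edge that contains all edges leaving its chance states. We
evaluate $f$ and conditions on it through its underlying vertex set. Besides
the Cook--Levin theorem and convergence of bounded submartingales, we use
four classical facts.
\begin{enumerate}
\item[(K1)] Under any Min strategy, the recurring states and edges almost
surely form an end component. From any state of an end component, Min has a
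pure strategy that stays inside and almost surely makes all its states
recur \cite[Section~10.6]{BK08}.
\item[(K2)] In a finite Markov decision process, the maximal probabilities
of reaching a target satisfy the Bellman equations off the target and are
achieved by one positional strategy. They solve a linear program and have
polynomial bit length \cite[Section~10.6]{BK08}.
\item[(K3)] In a finite deterministic Streett game, the Streett player wins
with finite memory whenever she wins. Deciding that she loses is in NP
\cite{EJ99,Tho97}.
\item[(K4)] A Muller condition on $m$ colours is recognized by a
deterministic parity automaton with $2^{O(m\log(m+1))}$ states and $O(m)$
priorities. The winner of a finite deterministic game with such a condition
needs at most that many memory states \cite{Tho97}. We use this only for
Theorem~\ref{thm:memory}.
\end{enumerate}
Min can reach each product state with positive probability. By (K1), a
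controller therefore satisfies $B$ almost surely against all Min strategies
if and only if every end component of its product satisfies $B$.

Call a function on a product \emph{subharmonic} if it does not decrease
along edges from player states, and does not decrease in mean at chance
states.

\begin{lemma}[Guarantees as potentials]\label{lem:potential}
\begin{enumerate}
\item[(a)] The guarantee $g$ is subharmonic, and $g\le f(C)$ on each end
component $C$.
\item[(b)] If $\varphi$ is subharmonic and every end component $C$ has a
state where $\varphi\le f(C)$, then $\varphi\le g$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), Min can follow any first step by a nearly optimal strategy from the
new state. Inside $C$ he can obtain $f(C)$ by (K1). For (b), fix a start $p$
and a Min strategy. Along the play, $\varphi$ is a bounded submartingale and
converges almost surely. By (K1) its limit is almost surely at most the
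reward. Hence $\varphi(p)\le\Exp f$.
\end{proof}

\section{The positional opponent}\label{app:opponent}

\begin{proof}[Proof of Theorem~\ref{thm:opponent}]
We induct on the number of edges. If Min has no choices, there is nothing to
prove. Otherwise take a Min vertex $x$ and split its edges into two nonempty
groups. Keeping one group gives the games $G_1$ and $G_2$. Downward closed
sets of reals are nested, so we may assume $I_{G_1}(x)\subseteq I_{G_2}(x)$.
Clearly $I_G(s)\subseteq I_{G_1}(s)$ for all $s$. We prove the reverse
inclusion, after which the induction hypothesis for $G_1$ finishes the proof.

\emph{Interleave at the pivot.}
Let $a\in I_{G_1}(x)$. For $i=1,2$ take a sure controller in $G_i$ that
guarantees $a$ from $x$, with product $P_i$ and guarantee $g_i$. Let
$a_i\ge a$ be the maximum of $g_i$ on the states over $x$.

The new controller stores a pair $(p_1,p_2)\in P_1\times P_2$ with at least
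one coordinate over $x$. It starts at a pair of states over $x$ with
$g_i(p_i)=a_i$. If one coordinate is away from $x$, the controller plays
according to that coordinate and updates only that one. If both are over $x$
and Min takes an edge of $G_i$, it updates only coordinate $i$. Every play
interleaves a path of $P_1$ and a path of $P_2$. Its recurring set is the
union of the recurring sets of those paths that are infinite. As $A$ is
closed under union, the controller is sure.

\emph{Add the guarantees.}
Define
\[
 \varphi(p_1,p_2)=a+(g_1(p_1)-a_1)+(g_2(p_2)-a_2).
\]
Each step moves one coordinate by a step of its own product, with the same
probabilities at chance states. So $\varphi$ is subharmonic.

Let $C$ be an end component of the new product, and take a closed walk
through all its edges. If coordinate $i$ moves on this walk, its moves form a
closed walk in $P_i$. The subgraph $C_i$ so traversed is an end component,
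because $C$ contains all edges leaving its chance states. The vertex set of
$C$ is the union of those of the one or two $C_i$. As $B$ is closed under
union, $f(C_i)\le f(C)$ for some such $i$. Choose a state of $C$ with an edge
in $C$ that moves coordinate $i$. The other coordinate is over $x$, so its
summand is at most zero. At this state,
\[
 \varphi\le a+g_i(p_i)-a_i\le g_i(p_i)\le f(C_i)\le f(C).
\]
The initial value of $\varphi$ is $a$, so Lemma~\ref{lem:potential}(b) gives
$a\in I_G(x)$.

\emph{Pass to other starts.}
Take a sure controller in $G_1$ from $s\ne x$, with guarantee $g$. Follow it
until it first enters a state $p$ over $x$. Since
$g(p)\in I_{G_1}(x)=I_G(x)$, we can then switch permanently to a sure
controller in $G$ that guarantees $g(p)$. There are finitely many such $p$,
so this defines a sure controller in $G$. Let $\varphi$ equal $g$ before the
switch, and equal the new controller's guarantee afterwards. This function is
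subharmonic, and each end component is an end component of one of the
constituent products. By Lemma~\ref{lem:potential}, the initial guarantee
has not decreased.
\end{proof}

\section{The qualitative test}\label{app:qual}

Let $A$ be Muller and $B$ Streett, with pairs $(E_j,F_j)$. The
\emph{announcement game} is played on the arena with one opponent controlling
both Min and chance. Before each move from a chance vertex, Max may announce
an index $j$ together with an outgoing edge. If the opponent takes that edge,
$j$ is \emph{requested}; if he takes another, $j$ is \emph{answered}. A visit
to $E_j$ also requests $j$, and a visit to $F_j$ also answers it. Max wins if
$A$ holds and every index requested infinitely often is answered infinitely
often.

\begin{lemma}[Announcements]\label{lem:announce}
$\SAS(A,B)$ holds at $s$ if and only if Max wins the announcement game from
$s$ with finite memory. A winning strategy with $m$ memory states gives a
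witness with $m$ modes. If $A$ is Streett, failure of $\SAS(A,B)$ is in NP.
\end{lemma}
\begin{proof}
\emph{From a winning strategy to a witness.}
The announcement is determined by the vertex and the memory, so the strategy
can be run as a controller with the same memory. It is sure. Suppose an end
component $C$ of its product meets $E_j$ and misses $F_j$. The opponent goes
to $C$ and stays there as follows. When $j$ is announced, he takes the
announced edge, which lies in $C$. Otherwise he takes the first edge of a
shortest nonempty path in $C$ to $E_j$. Then $j$ is never answered again.
Either $j$ is announced infinitely often or $E_j$ recurs, so Max loses. This
contradiction shows that all end components satisfy $B$.

\emph{Mark edges in the product of a witness.}
Conversely, take a witness and fix $j$. Arrange the product states in
layers, starting with the states over $F_j$. While states remain, apply the
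first available rule.
\begin{itemize}
\item Some remaining player state has all its edges into earlier layers, or
some remaining chance state has an edge into them. Make this state the next
layer. In the chance case, give one such edge a \emph{$j$-mark}.
\item Otherwise, a bottom strongly connected component of the remaining
graph is an end component. It misses $F_j$, and so misses $E_j$. Make it the
next layer.
\end{itemize}
Consider an infinite path that avoids $F_j$ and takes the $j$-marked edge
whenever its state has one. It never moves to a later layer, and it leaves
layers of the first kind at once. Hence it ends in a layer of the second
kind, where it meets neither $E_j$ nor a state with a $j$-mark.

\emph{Announce the marks in turn.}
Max follows the witness, which secures $A$. She keeps the indices in a queue
and moves an index to the back whenever it is answered. At a chance state she
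announces the first index in the queue that has a mark there, if any, with
its marked edge. In any play, the indices answered only finitely often
eventually form a fixed front segment $j_1,\dots,j_r$ of the queue. We show
by induction on $i$ that the play eventually avoids $E_{j_i}$ and all states
with a $j_i$-mark. Once this holds for the earlier indices, every $j_i$-mark
met is announced. From some time on $j_i$ is not answered, so these marks are
followed and $F_{j_i}$ is avoided. The previous paragraph completes the
induction. Thus $j_1,\dots,j_r$ are requested only finitely often, and Max
wins.

\emph{Complexity.}
Add a position for each announcement and for each reply to it. For Streett
$A$ this gives a deterministic Streett game of polynomial size, and (K3)
applies.
\end{proof}

\section{Certificates and upper bounds}\label{app:upper}

\begin{proof}[Proof of Proposition~\ref{prop:mdp}]
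(a) The product of a sure controller from $s$ is a finite Markov chain lying
over $W\subseteq U$. By (C1), $z$ is a bounded supermartingale along it. It
converges, so it has a constant value $z(C)$ on each bottom component $C$. If
$C$ satisfies $B$, restarting inside $C$ shows that $C$ lies over $Y$, and so
$z(C)=1$. With $\pi_C>0$ the probability of reaching $C$, we get
\[
 \Pr[B]=\sum_C\pi_C\,\mathbf 1_B(C)\le\sum_C\pi_C\,z(C)\le z(s).
\]
The first inequality is tight exactly when every $C$ satisfies $B$ or has
$z(C)=0$, that is, when every $C$ satisfies $B_z$. Each product state is
reached with positive probability, so the second is tight exactly when all
player edges of the product preserve $z$. Both are therefore tight exactly
when the controller is a witness for $\SAS(A,B_z)$ in $H_z$.

(b) By restarting controllers, each of $W$ and $Y$ contains all successors of
its chance vertices and some successor of each other vertex. Let $r$ be the
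maximal probability of reaching $Y$ in the restriction of $H$ to $W$. It
satisfies (C1) off $Y$ by (K2), and on $Y$ by the closure just noted. So $r$
is a ceiling, and $v\le r$ by (a). Conversely, follow an optimal positional
strategy for at most $N$ steps. On reaching $Y$, switch to a witness; if time
runs out, switch to any sure controller. The result is sure, and its
probability of $B$ is at least $r-o(1)$ as $N\to\infty$. Hence $v=r$, whose
bit length is polynomial by (K2).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
\emph{Thresholds.}
To certify $q\notin I_G(s)$, guess a positional $\tau$ and a rational
function $z:U\to[0,1]$ of polynomial size. Put $H=G[\tau]$ and check (C1).
Certify (C2) with Lemma~\ref{lem:announce}: in $H$, $\SAS(A,\mathrm{true})$
must fail at each vertex outside $U$, and $\SAS(A,B)$ must fail wherever
$z<1$. Accept in any of these cases:
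\begin{itemize}
\item $s\notin U$, or $z(s)<q$;
\item $z(s)=q$, and a further certificate shows that $\SAS(A,B_z)$ fails at
$s$ in $H_z$.
\end{itemize}
This is sound by Proposition~\ref{prop:mdp}(a), because
$I_G(s)\subseteq I_H(s)$. It is complete with $\tau=\tau^*$ and $z=v$, by
Theorem~\ref{thm:opponent} and Proposition~\ref{prop:mdp}.

A sure controller obtaining $>q$ against every Min strategy exists exactly
when $s\in W$ and $v(s)>q$. Sufficiency follows from the definition of $v$,
and necessity follows by playing the controller against $\tau^*$. The strict
problem is therefore refuted by the same certificate, accepting when
$s\notin U$ or $z(s)\le q$.

\emph{Values and attainment.}
The query $0\in I_G(s)$ decides whether $s\in W$. If so, $v(s)$ is also the
value in $G[\tau^*]$, so its denominator is at most a known
$D=2^{\mathrm{poly}(|G|)}$. Binary search with threshold queries locates it
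within $1/(2D^2)$, and continued fractions recover it exactly. One more query
decides whether $v(s)\in I_G(s)$.
\end{proof}

\section{Lower bounds from one formula}\label{app:lower}

We use the notation of Section~\ref{sec:tower}. For completeness we include
the short argument for the source problem.

\begin{lemma}[Krentel \cite{Kre88}]\label{lem:krentel}
Computing $b$ from $\psi$ is $\FPNP$-hard under metric reductions. Deciding
whether $b_k=0$ is $\PNP$-hard.
\end{lemma}
\begin{proof}
Take a clocked polynomial-time machine with a SAT oracle, padded to make
exactly $k$ queries on the given input. Encode the answer yes by $0$ and no
by $1$. Cook--Levin gives a CNF $\psi$ saying that, in the run with answers
$y_1,\dots,y_k$, each query answered yes is satisfied by an assignment listed
among the auxiliary variables. The correct answer word extends to a model of
$\psi$. A smaller word first departs from it by answering yes to an
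unsatisfiable query, and so does not extend. Thus $b$ is the correct answer
word, from which the output can be computed. For a decision problem, let the
last query be a trivial formula that is satisfiable exactly when the machine
accepts.
\end{proof}

For $j\le i$ we have
\[
 \prod_{j<h\le i}(1-2^{-h})\ge1-\sum_{j<h\le i}2^{-h}>1-2^{-j}.
\]
So $w$ is strictly increasing in lexicographic order on words of length $i$.
Trailing zeros do not change $w$. It follows that, for $j\le i$,
\begin{equation}\label{eq:order}
\begin{aligned}
 b_j=0&\ \Longrightarrow\ \beta_j>\omega_i,\\
 b_j=1&\ \Longrightarrow\ \beta_j\le\omega_i,
 \text{ with equality for the last such }j\le i.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:tower}]
Fix a satisfying assignment that extends $b$. Let $\tau_b$ select, in every
clause of every level, a literal true under it. We induct on $i$, starting
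from $\omega_0=0$ at $s_0$. The claims for $s_{i-1}$ give those for $c_i$,
because $2^{-i}+(1-2^{-i})\omega_{i-1}=\beta_i$. It remains to treat $s_i$.

\emph{Min holds Max to $\omega_i$.}
Against $\tau_b$, a play that stays in level $i$ repeats some true literal
and never visits its complement, so it violates $B$. A play that leaves goes
to some $c_j$ with $j\le i$ and $b_j=1$. From there $\tau_b$ holds Max to
$\beta_j\le\omega_i$.

\emph{Max obtains $\omega_i$.}
By Theorem~\ref{thm:opponent} it suffices to answer the positional policy
$\tau^*$. If it selects two complementary literals in level $i$, Max
alternates between their clauses and satisfies $B$ with certainty. Otherwise
make a variable true exactly when its positive literal is selected in that
level. This assignment satisfies $\psi$, so its prefix $y_1\cdots y_i$ is at
least $b_1\cdots b_i$. If the two differ, let $j$ be the first difference. If
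they agree, let $j\le i$ be the last position with $b_j=1$; when there is
none, $\omega_i=0$ and we are done. In both cases $y_j=1$, and
$\beta_j\ge\omega_i$ by~\eqref{eq:order}. Max picks a clause in which
$\tau^*$ selects $y_j$, exits to $c_j$, and obtains $\beta_j$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
\emph{Thresholds.}
Build one level without exits from an arbitrary nonempty CNF with nonempty
clauses. If the formula is satisfiable, Min holds Max to $0$ as above. If
not, every positional policy selects complementary literals, so Max
guarantees $1$ by Theorem~\ref{thm:opponent}. Take $q=1/2$ for both
comparisons.

\emph{Exact value.}
We have $v(s_k)=w(b)$. Since $w$ is strictly increasing and computable in
polynomial time, binary search recovers $b$. Apply Lemma~\ref{lem:krentel}.

\emph{Attainment.}
Add a Max vertex $t$ with two options: give up and go to $s_0$, or toss a
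fair coin that leads to $c_k$ or back to $t$. Let the hard condition be the
pair $(\{t\},\varnothing)$. The old vertices cannot reach $t$, so their
intervals are unchanged. Tossing at most $N$ times guarantees
$(1-2^{-N})\beta_k$. Conversely, a sure controller gives up after some number
$N$ of failed tosses, and then obtains at most $(1-2^{-N})\beta_k$ against
$\tau_b$. As $\beta_k>0$, we get $I(t)=(-\infty,\beta_k)$.

Finally add a Min vertex $s$ with edges to $s_k$ and $t$. Max sees which edge
is taken, so
\[
 I(s)=(-\infty,\omega_k]\cap(-\infty,\beta_k).
\]
This interval contains its supremum exactly when $\omega_k<\beta_k$, that is,
when $b_k=0$. Apply Lemma~\ref{lem:krentel}.
\end{proof}

\paragraph*{Further restrictions.}
Each $c_i$ can be replaced by a chain of $i$ fair coins. To obtain B\"uchi
reward, move the literal pairs into $A$, add an edge from each $s_i$ to
$s_0$, and let $B$ ask for infinitely many visits outside $s_0$. The new
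edges give reward zero and make all vertices sure. Against $\tau_b$ a sure
controller cannot stay in a level, while alternating between complementary
literals satisfies both conditions. The intervals above are therefore
unchanged.

\section{The memory bound}\label{app:memory}

\begin{lemma}[Small witnesses]\label{lem:small}
For Muller conditions $A,B$ on $m$ vertices, if $\SAS(A,B)$ holds at $s$,
then it has a witness with $2^{O(m\log(m+1))}$ modes.
\end{lemma}
\begin{proof}
Multiply the arena by the parity automaton for $B$ from (K4). The witness
lifts, and $B$ becomes a Streett condition with $O(m)$ pairs. By
Lemma~\ref{lem:announce}, Max wins the announcement game of this arena. Its
winner depends on the recurrence of $O(m)$ colours: the original vertices,
the requests and the answers. After subdividing edges, each position carries
only one colour. By (K4), Max wins with $2^{O(m\log(m+1))}$ memory states.
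Convert this strategy back by Lemma~\ref{lem:announce}, and store the
automaton state in the mode.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
Sure controllers never leave $W$, and Min and chance have no edges out of it.
We may therefore restrict the arena to $W$. Let $W^*$ be the set of starts
with attained value.

\emph{Extract a potential.}
For each $s\in W$ choose a sure controller from $s$, attaining $v(s)$ if
$s\in W^*$. Let $u(x)$ be the largest guarantee at any state over $x$ in
their products, and call states achieving it \emph{best}. Then $u=v$ on
$W^*$.

A \emph{move} is an edge from a player vertex or the row of a chance vertex.
For $z\in\mathbb R^W$, its \emph{gain} $\Delta_\mu(z)$ is the expected change
in $z$ under the move $\mu$. If $\mu$ is available at a best state $p$ over
$x$ and leads to the random state $p'$ over $x'$, then
\[
 u(x)=g(p)\le\Exp g(p')\le\Exp u(x').
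\]
So $\Delta_\mu(u)\ge0$, and in case of equality every possible $p'$ is best.
In particular all Min and chance moves, and some move at each Max vertex,
have nonnegative gain. Call a move \emph{neutral} if $\Delta_\mu(u)=0$ and an
\emph{event} if $\Delta_\mu(u)>0$.

Form an arena $Z$ by keeping the neutral moves, redirecting the events to a
new sink, and dropping the other Max edges. Let $B^u$ consist of the sets $S$
with $f(S)\ge\max_Su$. Declare both $A$ and $B^u$ true at the sink. Started
at a best state, one of the chosen controllers stays in best states of its
product until it enters the sink. By Lemma~\ref{lem:potential}(a) it is a
witness for $\SAS(A,B^u)$ in $Z$. Lemma~\ref{lem:small} now gives such a
witness from every vertex with $M=2^{O(n\log(n+1))}$ modes. It also gives
sure controllers of this size in the original arena.

\emph{Cap the events.}
For $\kappa\ge1$, let $\sigma_\kappa$ follow the small witness for its start,
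executing events as moves of the original arena. After each event it restarts
with the small witness for the vertex reached. After the $\kappa$th event it
switches instead to a small sure controller, permanently. Every play
eventually follows that controller, or follows one witness along neutral
moves. Thus $\sigma_\kappa$ is sure from all of $W$. It has at most
$(\kappa+1)nM$ modes. Fix a start $s$ and a Min strategy, and let
$J\le\kappa$ be the number of events counted.

\emph{Two polytopes.}
Let $\mathcal P_0$ consist of all $(z,\gamma)\in[0,1]^W\times[0,1]$ with
\[
 \Delta_\mu(z)\ge0\ \text{ for neutral }\mu,\qquad
 \Delta_\mu(z)\ge\gamma\ \text{ for events }\mu.
\]
Let $\mathcal P_1\subseteq\mathcal P_0$ also require
$z(x)\le\lceil Ru(x)\rceil/R$ for all $x$. Both contain $(u,\gamma_0)$ for
some $\gamma_0>0$.

For $(z,\gamma)\in\mathcal P_0$, consider $z$ at the current vertex minus
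$\gamma$ times the current count, stopped once the $\kappa$th event is
completed. This is a bounded submartingale. So the stopped value of $z$ has a
limit $z_\infty$, with $\Exp z_\infty\ge z(s)+\gamma\Exp J$. Now let
$(z,\gamma)\in\mathcal P_1$. By (K1), almost every play with $J<\kappa$ ends
in an end component of a witness, away from the sink. Its reward is thus at
least $u$ at each recurring vertex. Rewards are multiples of $1/R$, so
$f\ge z_\infty$ on these plays. When $J=\kappa$ we have $f\ge z_\infty-1$.
Hence
\begin{equation}\label{eq:reward}
 \Exp f\ge z(s)+\gamma\Exp J-\Pr[J=\kappa].
\end{equation}

\emph{The optimal potentials form a face.}
If $\gamma>0$, take $\kappa\ge1/\gamma$ in~\eqref{eq:reward}. Since
$\Exp J\ge\kappa\Pr[J=\kappa]$, this gives $z\le v$. Points with $\gamma>0$
are dense in $\mathcal P_1$, by mixing with $(u,\gamma_0)$. So $z\le v$ holds
on all of $\mathcal P_1$, and the points with $z=v$ on $W^*$ form a face.
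This face contains $(u,\gamma_0)$. It therefore contains a vertex
$(z,\gamma)$ of $\mathcal P_1$ with $\gamma>0$. Likewise $\mathcal P_0$ has a
vertex $(z',\gamma')$ with $\gamma'>0$.

\emph{Bound the margins.}
At either vertex choose $n+1$ independent tight constraints. Their
$\gamma$-coefficients are $0$ or $\pm1$. Up to sign, the rest of each
constraint is zero, a unit vector, a difference of two unit vectors, or a
convex combination of such differences. Matrices with rows of the first
three kinds are totally unimodular. By multilinearity, each $n\times n$ minor
in the $z$-columns has absolute value at most $1$, so the full determinant
has absolute value at most $n+1$. Each chance vertex contributes at most one
constraint. Clearing its denominators gives an integer matrix with
determinant at most $T=(n+1)Q$ in absolute value. The right-hand sides are
integers for $\mathcal P_0$ and multiples of $1/R$ for $\mathcal P_1$.
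Cramer's rule yields
\[
 \gamma'\ge1/T,\qquad\gamma\ge1/(RT).
\]

\emph{Pay for the cap.}
Take $\ell=1+\lceil\log_2R\rceil$ and $\kappa=2T\ell$. By the submartingale
for $(z',\gamma')$, the expected number of further counted events is at most
$T$ after any history. Markov's inequality gives
$\Pr[J\ge2T]\le\Exp J/(2T)$, and gives conditional probability at most $1/2$
to each further block of $2T$ events. Therefore
\[
 \Pr[J=\kappa]\le2^{-\ell}\,\Exp J/T\le\gamma\Exp J.
\]
By~\eqref{eq:reward}, $\sigma_\kappa$ guarantees $z(s)$, which equals $v(s)$
on $W^*$. Its $(\kappa+1)nM$ modes are within the stated bound.
\end{proof}

\end{document}
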